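# THE COMPLEXITY OF REPRESENTING DIGRAPHS IN TREES WITH FEW LEAVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a min-max formula for the *catch leafage* of a digraph and find an optimal representation in cubic time. In contrast, recognition of *leafage* at most $k$ and of *disjoint Ferrers dimension* at most $k$ is NP-complete for every $k\ge3$, and disjoint Ferrers dimension is NP-hard to approximate within $n^{1-\epsilon}$. These results answer the complexity questions of Lin, Sen, and West.

## 1. INTRODUCTION

A *subtree representation* of a digraph $D$ gives each vertex $v$ a *source* subtree $S_v$ and a *sink* subtree $T_v$ of a host tree, so that $uv$ is an edge precisely when $S_u$ meets $T_v$. It is a *catch representation* if each sink subtree is one vertex. The *leafage* $l(D)$ and *catch leafage* $l^*(D)$ are the fewest leaves in the host of a subtree representation and of a catch representation, respectively.

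A set of positions in a matrix is *Ferrers* if the sets of columns it occupies in the various rows form a chain under inclusion. The *Ferrers dimension* $f(D)$ is the least number of Ferrers sets whose union is the set of 0's in the adjacency matrix. The *disjoint Ferrers dimension* $f^*(D)$ requires these sets to be disjoint. Repeating a row or column changes none of the four parameters, so we may work with rectangular 0,1-matrices.

Lin, Sen, and West [12] proved that
$$f(D)\le f^*(D)\le l(D)\le l^*(D).$$
They asked for the complexity of recognizing bounded values of $f^*$, $l$, and $l^*$. Yannakakis [17] had shown that testing $f(D)\le3$ is NP-complete. Catch leafage 2 is the consecutive ones property, which can be tested in linear time [2]. The value 2 for $l$ and $f^*$ gives the interval digraphs, whose recognition was studied by Müller [15]; we neither use nor revisit that case. The question for $f^*$ reappears in recent work of London [13] on edge partitions of bipartite graphs. We answer all three questions for every bound $k\ge3$.

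On the positive side, we express $l^*(D)$ as the deficiency of a bipartite graph. This yields an optimal catch representation of every $n$-vertex digraph in time $O(n^3)$. The closest earlier result is the cubic algorithm of Habib and Stacho [7] for the leafage of a chordal graph, a parameter introduced in [11]. We borrow their idea of moving the ends of tree edges as tokens. In their problem, as in work on tree supports of hypergraphs [4], the vertices of the host are known in advance. A catch representation may need additional vertices, and we show that these can be chosen before optimizing. The method also reduces the time for chordal graphs to $O(n^{5/2})$.

On the negative side, we prove that testing $l(D)\le k$ is NP-complete for each $k\ge3$. For the same $k$, it is NP-hard even to distinguish $f^*(D)\le k$ from $f(D)>k$, which strengthens the theorem of Yannakakis. It is also NP-hard to distinguish $f^*(D)\le n^\epsilon$ from $f(D)\ge n^{1-\epsilon}$. Using a recent preprint on coloring [16], we obtain hardness of distinguishing $f^*(D)\le6$ from $f^*(D)>c$ for every constant $c$.

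Finally, [12] poses the problems of minimizing the number of branch points and the number of vertices among optimal catch representations. We show that both are NP-hard.

## 2. CATCH LEAFAGE AND MATCHING

Let $X$ be the set of columns, and let $V_x$ be the set of rows having a 1 in column $x$. We may assume that the columns are distinct and that $|X|\ge2$. We ignore rows of 0's, which can be represented by subdividing an edge.

A *catch tree* is a tree $T$ with $X\subseteq V(T)$ and all leaves in $X$, such that $V_y\cap V_z\subseteq V_x$ whenever a column $x$ lies on the path between columns $y$ and $z$. For a row $r$, let $S_r$ be the smallest subtree containing $\{x: r\in V_x\}$. The condition says that $S_r$ contains no other column. Thus $l^*(D)$ is the minimum number of leaves in a catch tree.

Vertices outside $X$ are *Steiner vertices*. A catch tree is *refined* if it satisfies two conditions.

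(a) Its Steiner vertices are pairwise nonadjacent and have degree at least 3.

(b) If $y$ is a neighbor of a Steiner vertex $t$, then any two members of $N(t)-y$ are joined by a sequence in $N(t)-y$ in which consecutive columns share a row outside $V_y$.

Similar decompositions of hypergraphs appear as hinge trees in [10] and as blocks in [3].

**LEMMA 1.** Some catch tree with $l^*(D)$ leaves is refined. Also, a refined catch tree (not necessarily optimal) can be found in time $O(n^3)$.

**Proof:** In an optimal catch tree, contract the edges joining Steiner vertices and suppress Steiner vertices of degree 2. This achieves (a) without changing the degrees of columns or the betweenness among them.

If (b) fails at $t,y$, then $N(t)-y$ splits into nonempty sets $A,B$ with $V_a\cap V_b\subseteq V_y$ for all $a\in A$ and $b\in B$. Replace $t$ by two Steiner vertices with neighborhoods $A\cup\{y\}$ and $B\cup\{y\}$, suppressing either if it has degree 2. The only new betweenness puts $y$ between columns $x,x'$ whose path passed through some $a\in A$ and $b\in B$. Since $V_x\cap V_{x'}\subseteq V_a\cap V_b\subseteq V_y$, we still have a catch tree. This *split at $y$* raises the degree of $y$ and preserves the degrees of the other columns. By (a), these degrees sum to at most $2|X|-2$. Hence splitting ends with a refined optimal tree.

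For the algorithm, start with the star whose leaves are $X$ (an edge if $|X|=2$), and process each column $y$ once. At its turn, $y$ is still a leaf. If its neighbor $t$ is a Steiner vertex, find the classes of $N(t)-y$ under the relation in (b), and split at $y$ to separate them. This takes time $O(n^2)$.

A later split at $z$, with $y\in A$, preserves (b) for $y$. Indeed, every row shared by $A$ and $B$ lies in $V_z$, so $z$ can replace the members of $B$ in any joining sequence. ∎

For a set $S$ of rows, the *$S$-components* are the components of the graph on $X$ in which columns are adjacent when they share a row outside $S$. An $S$-component is *full* if every row of $S$ has a 1 in it. Let $m(S)$ be the number of full components. We call $S$ a *separator* if $m(S)\ge2$ and $S\subseteq V_x$ for some column $x$. The empty set is allowed.

In a catch tree, the *bag* of a vertex $t$ is $B_t=\{r:t\in S_r\}$, so $B_x=V_x$ for $x\in X$. The *label* of an edge $tt'$ is $B_t\cap B_{t'}$. The vertices whose bags contain $S$ form a subtree $T[S]$. Deleting the edges labeled $S$ breaks $T[S]$ into *pieces*.

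**LEMMA 2.** Let $T$ be refined, and suppose that $S\subseteq V_x$ for some column $x$. The pieces of $T[S]$ correspond bijectively to the full $S$-components, and the columns in the piece for $K$ are $\{z\in K:S\subseteq V_z\}$. Consequently, the labels of $T$ are exactly the separators, and each separator $S$ labels $m(S)-1$ edges.

**Proof:** Delete from $T$ all edges whose labels are subsets of $S$, and call the resulting subtrees *parts*. We claim that the sets of columns in the parts are the $S$-components. Rows outside $S$ use no deleted edge, so each $S$-component lies in one part. Conversely, columns joined by a surviving edge lie in one $S$-component.

Now consider a Steiner vertex $t$, and let $y$ be its neighbor toward $x$. We have $S\cap B_t\subseteq V_y$, so the rows supplied by (b) are outside $S$. Thus $N(t)-y$ lies in a single $S$-component $K$. Since $|N(t)-y|\ge2$, all edges from $t$ to $N(t)-y$ survive. Each row of $B_t$ lies in at least two neighboring bags, by the minimality of $S_r$. Hence $y\in K$ if $ty$ survives. This proves the claim, and it shows that every row of $B_t$ has a 1 in $K$.

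It follows that the component of a part meeting $T[S]$ is full. Conversely, suppose that $K$ is full. For each $r\in S$, the subtree $S_r$ contains $x$ and meets the part for $K$. Hence the vertex of this part nearest to $x$ lies in $T[S]$. The pieces are the nonempty intersections of parts with $T[S]$, which gives the bijection.

Finally, every edge has an end in $X$, so every label is contained in some $V_x$. ∎

For each separator $S$ we create $2m(S)-2$ *tokens*. Each full $S$-component $K$ has one *bound* token, which *fits* the columns $x\in K$ with $S\subseteq V_x$. The other $m(S)-2$ tokens are *free*, and they fit all columns $x$ with $S\subseteq V_x$. For $Y\subseteq X$, let $\tau(Y)$ be the number of tokens that fit at least one member of $Y$. These definitions depend only on the matrix.

**THEOREM 1.** The catch leafage satisfies
$$l^*(D)=\max_{Y\subseteq X}\bigl(2|Y|-\tau(Y)\bigr).$$
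An optimal catch representation can be found in time $O(n^3)$.

**Proof:** Let $\nu$ be the maximum number of tokens that can be assigned to columns they fit, with at most two per column. Apply the deficiency form of Hall's Theorem to two copies of $X$. The displayed maximum equals $2|X|-\nu$.

Take a refined optimal tree. By Lemma 2, the edges labeled $S$ have $2m(S)-2$ ends, with at least one in each piece. Put each bound token on one end in its piece, and put the free tokens on the remaining ends. Each column $x$ receives $\deg(x)$ tokens that fit it. Keeping at most two per column shows that $\nu\ge2|X|-l^*(D)$.

For the reverse inequality, take *any* refined tree $T$ and an assignment of $\nu$ tokens. Place each unassigned bound token at a vertex of its piece. Place each unassigned free token for $S$ at a vertex of $T[S]$.

We rebuild the edges while keeping all vertices and bags fixed. Call a tree on $V(T)$ *valid* if, for each row, the vertices whose bags contain it induce a subtree. In a valid tree, two vertices of $T[S]$ lie in the same piece if and only if they are joined by a sequence of vertices in which consecutive bags share a row outside $S$. Thus all valid trees have the same pieces.

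Treat the separators one at a time. The numbers of tokens for $S$ in its pieces are positive and sum to $2m(S)-2$, so they are the degrees of a tree on the pieces. Replace the edges labeled $S$ by the edges of such a tree, using the locations of the tokens as ends. The result is a tree, since each component left by the deletion contains one piece. It is valid, because rows outside $S$ used no deleted edge, while the subtrees for rows in $S$ contain all of $T[S]$, which is again connected. The new edges join different pieces, so they have label $S$, and later steps leave them alone.

The final tree yields a catch representation. If a Steiner vertex $t$ were a leaf, then $B_t$ would be the label of its edge, since every row of $B_t$ also lies in the bag of a column. Thus $B_t\subseteq V_x$ for some column $x$. In the original tree, we would then have $B_t\subseteq V_y$ for the neighbor $y$ of $t$ toward $x$, contradicting (b). Hence the number of leaves is
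$$\sum_{x\in X}\bigl(2-\min\{2,\deg(x)\}\bigr)\le2|X|-\nu.$$

The tree from Lemma 1 has $O(n)$ edges, so there are $O(n)$ separators and tokens. For each label we find the pieces in time $O(n^2)$. One bipartite matching on $O(n)$ vertices then gives the assignment. ∎

For example, the identity matrix of order $n$ has only the empty separator, with $2n-2$ tokens, and the formula gives 2. For its complement with $n\ge3$, the separators are the sets $V_x$. Just one token fits each column, and the formula gives $n$.

**THEOREM 2.** The leafage of an $n$-vertex chordal graph can be computed in time $O(n^{5/2})$.

**Proof:** We may assume that the graph is not complete. Use its vertices as rows and its maximal cliques as columns. By the Helly property of subtrees, every subtree representation of the graph yields a catch representation in the same host. A clique tree, obtainable in linear time, is a refined catch tree without Steiner vertices. The proof of Theorem 1 turns it into a clique tree with $l^*$ leaves, which is therefore optimal.

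One matrix multiplication decides all containments of labels in bags, in time $O(n^{2.38})$ [6]. The matching takes time $O(n^{5/2})$ [9], and the remaining steps take time $O(n^2)$. ∎

## 3. RECOGNITION OF LEAFAGE

When sink subtrees may be long, an all-1 submatrix can be represented by extending either its sources or its sinks. We use this choice to encode a truth value.

A *three-track formula* is a formula in conjunctive normal form whose clauses are each *positive* (no variable negated) or *negative* (all variables negated). It comes with an ordering of the clauses of each sign and a partition of the variables into three ordered *tracks*. For each sign, the clauses containing a given variable must form a nonempty interval. Along each track, these intervals must be disjoint and increasing. In particular, a clause has at most one variable from each track.

**LEMMA 3.** Satisfiability of three-track formulas is NP-complete.

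**Proof:** Let $\Phi$ be a formula in conjunctive normal form. By adding clauses $x_i\vee\bar x_i$, we may assume that every literal occurs. We build ordered layers of new variables, called *gates*.

Layer 0 is $x_1,\bar x_1,x_2,\bar x_2,\dots$, regarded as independent variables. Layer 1 has a gate for each occurrence of a literal in $\Phi$, with that literal as *input*. These gates are listed in the order of their inputs. Each later layer copies the preceding one, each copy having its original as input, except at one consecutive pair of gates. Either the copies of this pair are interchanged, or they are merged into one gate with two inputs. After polynomially many interchanges and merges, the last layer has one gate for each clause of $\Phi$, fed by its literals.

For each gate $g$ outside layer 0, add a variable $g'$, a positive clause consisting of $g'$ and the inputs of $g$, and the negative clause $\neg g'\vee\neg g$. Order these clauses as their gates are ordered, layer by layer. Put the clauses $\neg x_i\vee\neg\bar x_i$ before them. Put a positive unit clause for each gate of the last layer after them.

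In a satisfying assignment, each true gate outside layer 0 has a true input. Hence every clause of $\Phi$ has a true literal, and no two complementary literals are true. Conversely, given an assignment satisfying $\Phi$, let each gate be the disjunction of its inputs, and let $g'=\neg g$.

Put the variables $g'$ on track 1. Put the variables $\bar x_i$ on track 3, together with one gate from each pair whose copies are interchanged or merged. Put the other gates on track 2. Ordering each track as the gates are ordered meets the requirements. ∎

In a rooted tree, the *top* of a subtree is its vertex nearest the root. A vertex counts as its own ancestor, and two vertices are *unrelated* if neither is an ancestor of the other. If a subtree contains the root and meets a subtree $Z$, then it contains every ancestor of the top of $Z$. We identify rows and columns with their subtrees.

**THEOREM 3.** For each fixed $k\ge3$, deciding whether $l(D)\le k$ is NP-complete.

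**Proof:** In a representation, mark one vertex in each subtree and one in each required intersection. Pruning unmarked leaves and suppressing unmarked vertices of degree 2 leaves $O(n^2)$ vertices. Hence the problem is in NP.

Given a three-track formula, we first build a matrix $B$. For a positive clause $C$ with $s$ variables, create a column $p_C$, two columns $x_C^-,x_C^+$ *belonging to* each variable $x$ of $C$, and $k-s$ *dummy* columns. The dummies and the columns $x_C^-$ are the $k$ *guards* of $C$. For each negative clause, create rows in the same way. Put a 1 wherever the row and column belong to the same variable. Add $k+1$ *anchor* rows and $k+1$ anchor columns forming an identity matrix. All other entries of $B$ are 0.

Define a partial order $\preceq$ on the columns of $B$. The anchors come first, as a chain, followed by the groups for the positive clauses in order. Within the group for $C$, the only relations are these:

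- every $x_C^-$ precedes $p_C$;
- $p_C$ and all the guards precede every $x_C^+$.

Order the rows of $B$ likewise.

For each non-anchor column $c$ of $B$, add a *central row* whose 1's among the columns of $B$ are at $\{c':c'\preceq c\}$. Add *central columns* symmetrically. Give every central row a 1 in every central column. We claim that the resulting matrix has leafage at most $k$ if and only if the formula is satisfiable.

Given a satisfying assignment, choose for each clause a *witness* variable that satisfies it. The host is a subdivided star with center $q$ and $k$ legs. Leg 1 begins with $k+1$ vertices, each representing an anchor row and its anchor column. For $j\le3$, leg $j$ continues with disjoint segments for the variables of track $j$, in order.

Suppose that $x$ is true. Moving outward along its segment, place vertices for $x_C^-$ and $x_C^+$ for each positive clause $C$ containing $x$, in order. Put a vertex for $p_C$ between them if $x$ is the witness of $C$. After all of these, place vertices for the rows of $x$, in order. Each column of $x$ extends from its vertex to the end of the segment. The rows of $x$ and the columns $p_C$ are single vertices. For a false variable, interchange the roles of rows and columns.

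Place the dummies of each clause $C$ as single new vertices, one on each leg having no variable of $C$. The clauses of a variable are consecutive, so the dummies can be placed outside the segments and in the order of the clauses.

We now have a representation of $B$. On each leg, the tops of the columns increase in $\preceq$, as do the tops of the rows. Represent the central row for $c$ by the union of the paths from $q$ to the tops of the columns $c'\preceq c$. It meets no other column of $B$. Represent the central columns symmetrically. All central subtrees contain $q$, which completes the representation.

Conversely, consider a representation with at most $k$ leaves. We use the anchors as in the proof of [12, Theorem 7]. If the anchor columns had a common vertex, then rooting there would make the tops of the $k+1$ anchor rows pairwise unrelated. This requires $k+1$ leaves. By the Helly property, some two anchor columns are therefore disjoint, and every central row contains the path between them. Similarly, the central columns pairwise intersect. Since each central row meets each central column, all central subtrees share a vertex $q$.

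Root the host at $q$. For non-anchor columns $c,c'$ of $B$, the central row for $c$ shows that
$$\text{if the top of $c'$ is an ancestor of the top of $c$, then } c'\preceq c.\tag{1}$$

Let $C$ be a positive clause. By (1), the tops of its $k$ guards are pairwise unrelated. There are at most $k$ leaves, so the descendants of each of these tops form a path, and every vertex is related to one of these tops. By (1), the top of $p_C$ lies strictly below the top of $x_C^-$ for some variable $x$ of $C$.

Also by (1), the top of $x_C^+$ lies below the top of some guard. A row of $x$ meets both $x_C^-$ and $x_C^+$ but no other guard of $C$, so this guard must be $x_C^-$. Applying (1) once more, the tops of $x_C^-,p_C,x_C^+$ occur in this order on a descending path.

Every row of $x$ meets $x_C^+$ and avoids $p_C$, so it lies entirely below the top of $p_C$. Thus some column of $x$ comes strictly closer to $q$ than every row of $x$. Call a variable true when it has this property. Every positive clause then has a true variable. By symmetry, every negative clause has a variable with a row that comes strictly closer to $q$ than all its columns, and such a variable is false. ∎

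## 4. DISJOINT FERRERS DIMENSION

A set $F$ of positions is Ferrers if and only if there is a linear order on the rows and columns together such that $F=\{(u,v):u<v\}$. If $F$ contains $(u,v)$ and $(u',v')$, then it contains $(u,v')$ or $(u',v)$. We view a partition into Ferrers sets as a coloring of the 0's.

Given orderings of the two parts of a bipartite graph, edges $uw$ and $u'w'$ *cross* if $u<u'$ and $w'<w$. A *$(2,2)$-track layout* consists of such orderings and a partition of the edges into two classes, neither containing a crossing. Equivalently, the orderings have no three pairwise crossing edges. Angelini, Da Lozzo, Di Battista, Frati, and Patrignani [1] proved that deciding whether a bipartite graph has such a layout is NP-complete.

**THEOREM 4.** For each fixed $k\ge3$, it is NP-hard to distinguish $f^*(D)\le k$ from $f(D)>k$. In particular, deciding whether $f^*(D)\le k$ is NP-complete.

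**Proof:** Membership in NP is clear. Adding a row and a column whose only 0 is their common entry raises both $f$ and $f^*$ by 1. Hence we may assume that $k=3$.

Let $G$ have parts $U,W$. The rows of our matrix are $\rho_1,\rho_2,\rho_3$, the members of $U$, and a row $b_e$ for each edge $e$. The columns are $\kappa_1,\kappa_2,\kappa_3$, the members of $W$, and a column $a_e$ for each edge $e$. The 1's are at

- $(\rho_i,\kappa_j)$ for $i\ne j$;
- $(u,\kappa_2)$, $(u,\kappa_3)$, $(\rho_2,w)$, $(\rho_3,w)$ for $u\in U$ and $w\in W$;
- $(u,a_e)$, $(b_e,a_e)$, $(b_e,w)$, $(\rho_1,a_e)$, $(b_e,\kappa_1)$ for each edge $e=uw$.

Suppose that $G$ has a layout with edge classes $E_2,E_3$. Order each class so that both endpoints are nondecreasing. Let $R_1=\{\rho_1\}\cup U$ and $C_1=\{\kappa_1\}\cup W$. For $\{i,j\}=\{2,3\}$, let
$$C_i=\{\kappa_i\}\cup\{a_e:e\in E_i\},\qquad R_j=\{\rho_j\}\cup\{b_e:e\in E_i\}.$$
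List each set with its $\rho$ or $\kappa$ first and the rest in layout order.

Each block $R_i\times C_i$ consists of 0's; give it color $i$. For $\{i,j\}=\{2,3\}$, color the other blocks as follows.

- The block $R_j\times C_i$ is an identity matrix. Use color $j$ below its diagonal and color $i$ above.
- In $R_1\times C_i$, a zero $(u,a_e)$ gets color 1 if $u$ follows the end of $e$ in $U$, and color $i$ otherwise.
- In $R_j\times C_1$, a zero $(b_e,w)$ gets color 1 if $w$ follows the end of $e$ in $W$, and color $j$ otherwise.

For each color $i$, the sets of columns it occupies in the rows of $R_i$ are increasing and contain $C_i$. In every other row it occupies a final segment of $C_i$. Hence each color is Ferrers, and $f^*\le3$.

Conversely, suppose that the set of 0's is the union of Ferrers sets $F_1,F_2,F_3$, with orders $<_1,<_2,<_3$. A 1 at $(u,v)$ forces $v<_iu$ for all $i$. No $F_i$ contains two of the zeros $(\rho_j,\kappa_j)$, so we may assume that $\rho_i<_i\kappa_i$. Then $F_1$ contains no position whose row has a 1 at $\kappa_1$ and whose column has a 1 at $\rho_1$.

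Fix an edge $e$. For $i\in\{2,3\}$, let $\alpha_i$ be the statement $a_e<_i\kappa_i$, and let $\beta_i$ be the statement $\rho_i<_ib_e$. Since $a_e<_ib_e$, at least one of $\alpha_i,\beta_i$ holds. The zero $(b_e,\kappa_2)$ lies in $F_2$ or $F_3$. Since $\kappa_2<_3\rho_3<_3\kappa_3$, this yields $\alpha_2$ or $\alpha_3$. Similarly, the zero $(\rho_2,a_e)$ yields $\beta_2$ or $\beta_3$. Therefore both $\alpha_3,\beta_2$ hold, or both $\alpha_2,\beta_3$ hold. Put $e$ in $E_2$ in the first case and in $E_3$ otherwise.

For $e\in E_2$, no position $(u,a_e)$ with $u\in U$ lies in $F_3$, and no position $(b_e,w)$ with $w\in W$ lies in $F_2$. Let $e=uw$ and $e'=u'w'$ be disjoint edges of $E_2$. The zeros $(b_e,a_{e'})$ and $(b_{e'},a_e)$ avoid $F_1$ and lie in no common $F_i$. Hence we may assume that $b_e<_2a_{e'}$ and $b_{e'}<_3a_e$. Now
$$a_e<_2b_e<_2a_{e'}<_2u',\qquad w'<_3b_{e'}<_3a_e<_3b_e.$$
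Only $F_1$ remains to cover $(u',a_e)$ and $(b_e,w')$. Thus $u'<_1a_e<_1u$ and $w<_1b_e<_1w'$.

Order $W$ by $<_1$ and $U$ by its reverse. We have shown that $E_2$ has no crossing. Interchanging 2 and 3 gives the same for $E_3$. ∎

For larger gaps we use a simple upper bound. Call a matrix *convex* if its rows can be ordered so that the 1's in each column are consecutive.

**LEMMA 4.** If the adjacency matrix of $D$ can be partitioned into $p$ convex submatrices, then $f^*(D)\le2p$.

**Proof:** In each submatrix, the 0's above the 1's, together with the all-0 columns, form a Ferrers set. The remaining 0's form another. ∎

Zuckerman [18] proved that for each $\delta>0$ it is NP-hard to distinguish $s$-vertex graphs with $\chi(G)\le s^\delta$ from those with $\chi(G)\ge s^{1-\delta}$. Following the approach of Chalermsook, Laekhanukit, and Nanongkai [5] to poset dimension, we transfer this gap by a graph product. The new requirement is that the Ferrers sets be disjoint.

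**THEOREM 5.** For $0<\epsilon<1/2$, it is NP-hard to distinguish $n$-vertex digraphs with $f^*(D)\le n^\epsilon$ from those with $f(D)\ge n^{1-\epsilon}$.

**Proof:** Fix an integer $r>2/\epsilon$, and let $G$ have $s$ vertices and chromatic number $\chi$. Let $D$ be the $r$th lexicographic power of $G$, viewed as a symmetric loopless digraph. Its $n=s^r$ vertices are the $r$-tuples from $V(G)$. Two are adjacent when their entries in the first differing coordinate are adjacent in $G$.

Fix a proper $\chi$-coloring of $G$, and group the rows by their color vectors. For the group with vector $\gamma$, the columns with vector $\gamma$ give a zero submatrix. Group the other columns $y$ by the first index $i$ where their color differs from $\gamma$ and by the vertex $y_i$. In such a submatrix, $(x,y)$ is a 1 exactly when $x$ and $y$ agree before coordinate $i$ and $x_i$ is adjacent to $y_i$. Any two of its columns have equal or disjoint sets of 1's, so it is convex. By Lemma 4,
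$$f^*(D)\le2(rs+1)\chi^r.$$

If $x$ and $y$ are adjacent, then no Ferrers set of 0's contains both $(x,x)$ and $(y,y)$. Hence $f(D)\ge\chi(D)$. In a proper coloring of a lexicographic product $G[H]$, each copy of $H$ receives at least $\chi(H)$ colors, and adjacent copies share none. Thus $\chi(G[H])\ge\chi_f(G)\chi(H)$, where $\chi_f$ is the fractional chromatic number. Since $\chi_f(G)\ge\chi/(1+\ln s)$ [14], we have
$$f(D)\ge\bigl(\chi/(1+\ln s)\bigr)^r.$$
For large $s$, Zuckerman's theorem with $\delta=\epsilon/2$ now gives the claim. ∎

The preprint [16] proves that for each fixed $\delta\in(0,1/3)$ it is NP-hard to distinguish 3-colorable graphs from graphs in which every independent set has less than a $\delta$ fraction of the vertices. The latter graphs have chromatic number above $1/\delta$. Only the next theorem depends on this result. Its proof combines the "crossed pairs" of [12] with the arc-coloring argument of Harner and Entringer [8].

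**THEOREM 6.** For each fixed $c\ge6$, it is NP-hard to distinguish $f^*(D)\le6$ from $f^*(D)>c$.

**Proof:** Choose $m$ so that every coloring of the edges of $K_m$ with $c^2$ colors has a monochromatic triangle. Given a graph $G$, replace each edge by two opposite arcs. The vertices of $D$ are the pairs $(e,i)$, where $e$ is an arc and $1\le i\le m$. Put a loop at each vertex. Put an edge from $(e,i)$ to $(e',j)$ whenever the head of $e$ is the tail of $e'$.

If $G$ is 3-colorable, group the rows by the color of the head, and sort each group by head. Column $(e',j)$ has 1's in the rows whose head is the tail of $e'$, and one more 1 in a different group. Each group is therefore convex, and $f^*(D)\le6$.

Now suppose that the 0's are partitioned into $c$ Ferrers sets. The diagonal block for an arc $e$ is an identity matrix. By the choice of $m$, it has a principal 3 by 3 submatrix with one color $A$ above the diagonal and one color $B$ below. Necessarily $A\ne B$. Both colors occur in the middle row and in the middle column. Assign the pair $\{A,B\}$ to $e$.

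Suppose that $e$ and $e'$ receive the same pair and that the head of $e$ is the tail of $e'$. Let $u$ be the middle row for $e'$, and let $v$ be the middle column for $e$. Color $A$ occurs at some $(u,v')$ in the block for $e'$ and at some $(u',v)$ in the block for $e$. Since $(u',v')$ is a 1, position $(u,v)$ has color $A$. Likewise it has color $B$, which is impossible.

Color each vertex of $G$ by the set of pairs on the arcs leaving it. The pair on an arc belongs to the set at its tail but not to the set at its head. Hence $\chi(G)\le2^{\binom c2}$, and [16] applies. ∎

## 5. BRANCH POINTS IN CATCH REPRESENTATIONS

A *branch point* is a vertex of degree at least 3. Although Theorem 1 finds a host with the fewest leaves, the two further optimization problems of [12] are hard.

**THEOREM 7.** Among catch representations of $D$ with $l^*(D)$ leaves, it is NP-hard to minimize the number of branch points, and it is NP-hard to minimize the number of vertices.

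**Proof:** Let $F_1,\dots,F_p$ be triples from a set $E$, and let $\mu$ be the maximum number of pairwise disjoint triples among them. Computing $\mu$ is NP-hard, since it decides Exact Cover by 3-Sets.

The set $X$ of columns consists of $E$, two elements $z,c$, elements $a_j,b_j$ for $0\le j\le p$, and elements $w_j^1,w_j^2,w_j^3$ for $1\le j\le p$. Partially order $X$ by making $z$ the minimum and requiring
$$w_j^1\prec w_j^2\prec w_j^3\prec y\qquad\text{for all } y\in F_j\cup\{a_j,b_j\}.$$
For each $y\in X$, create a row with 1's in $\{x:x\preceq y\}$. Also create a row with exactly two 1's for each *link* $\{a_j,b_j\}$, $\{w_j^2,w_j^3\}$, or $\{w_j^3,a_j\}$.

Root the host at $z$. A placement of the columns at distinct vertices yields a catch representation if and only if two conditions hold: $x\preceq y$ whenever $x$ is an ancestor of $y$, and no column lies strictly between two linked columns. If $k$ is the number of maximal elements of $X$, then the host has at least $k$ leaves.

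Choose $\mu$ disjoint triples. Give $z$ two children, $c$ and a Steiner vertex $h_0$. Make $a_0$, $b_0$, and the uncovered elements of $E$ children of $h_0$. If $F_j$ is chosen, make $a_j,b_j,w_j^1,w_j^2,w_j^3$ children of $h_0$, and give each $w_j^i$ its own element of $F_j$ as a child. Otherwise, hang the path $w_j^1,w_j^2,w_j^3,h_j$ from $h_0$, where $h_j$ is a Steiner vertex with children $a_j,b_j$. This representation has $k$ leaves, $p+1-\mu$ branch points, and $|X|+p+1-\mu$ vertices. We show that the last two numbers are optimal.

In any representation with $k$ leaves, every column has a maximal element as a descendant. Let $h_j$ be the lowest common ancestor of $a_j$ and $b_j$. By the link $\{a_j,b_j\}$, it is not a column. In particular it is not the root, so it is a branch point.

Call an index $j\ge1$ *shared* if $h_j=h_t$ for some $t\ne j$. For shared $j$, no $w_j^i$ is an ancestor of $a_j$ or $b_j$, since it would then be an ancestor of $h_j$ and hence of $a_t$. The link $\{w_j^3,a_j\}$ now prevents $w_j^1$ and $w_j^2$ from being ancestors of $w_j^3$. The link $\{w_j^2,w_j^3\}$ then prevents $w_j^1$ from being an ancestor of $w_j^2$. These three columns are thus pairwise unrelated. Each has a descendant in $F_j$, so every element of $F_j$ descends from one of them.

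Columns $w$ with different subscripts are incomparable, so they have no common descendant. Hence the triples with shared indices are pairwise disjoint, and at most $\mu$ indices are shared. The vertices $h_j$ therefore include at least $p+1-\mu$ distinct branch points outside $X$. Either minimum determines $\mu$. ∎
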